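# Reye congruences as Hilbert schemes, and a converse to their derived equivalence with double quintic symmetroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hosono and Takagi proved that a Reye congruence Calabi–Yau threefold $X$ is derived equivalent to the orthogonal double quintic symmetroid $Y$. We show that the Hilbert scheme of curves of degree 5 and genus 3 on $Y$ is exactly $X\sqcup X$, and that their kernel is the universal ideal sheaf of one component. This proves the moduli interpretation and the BPS number $n^Y_3(5)=100$ which they predicted. We then construct an equivalence which exchanges the torsion line bundle of $X$ with the covering involution of $Y$. We prove that such an equivalence exists if and only if $X$ and $Y$ are orthogonal, up to a change of coordinates.

## 1. Introduction

Among non-birational Calabi–Yau threefolds with equivalent derived categories, the pair found by Hosono and Takagi is remarkable because its members have different fundamental groups. A regular 4-dimensional linear system $P$ of quadrics in $\mathbb P^4$ defines a Reye congruence $X=X_P$, which has a line bundle $\tau$ of order two. It also defines a double quintic symmetroid $Y=Y_P$, which is simply connected and has a covering involution $\iota$. The main theorem of [HT3] says that the ideal sheaf of a certain family of curves on $Y$, parameterized by $X$, gives an equivalence $\mathcal D^b(X)\simeq\mathcal D^b(Y)$.

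Rennemo [R] reproved this for general $P$ by variation of GIT, and extended it to other linear systems. Addington [A] drew consequences for the Brauer groups. These works leave two questions open. First, [HT3, §1] expects that $X$ is a moduli space of curves on $Y$, and that this accounts for the number $n_3^Y(5)=100$ given by mirror symmetry. Second, one may ask whether a derived equivalence forces $X$ and $Y$ to come from the same $P$.

We answer the first question for every regular $P$ (**Theorem 4.2.1**):
$$\operatorname{Hilb}^{5t-2}(Y)\simeq X\sqcup X,\qquad \operatorname{Hilb}^{5t+c}(Y)=\emptyset\quad(c<-2).$$
The universal ideal sheaf of either component gives an equivalence. The two components have different classes in $H_2(Y,\mathbb Z)$, so $X$ is the whole Hilbert scheme of genus 3 curves in one integral class.

The involution $\iota$ exchanges the two components, so the functor of [HT3] does not intertwine $\otimes\tau$ and $\iota^*$. We show that one spherical twist corrects this, and that the corrected statement has a converse (**Theorem 6.2.2**). For all regular $P$ and $P'$,
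$$P'\in\mathrm{GL}_5\cdot P\iff \text{some equivalence }\Psi:\mathcal D^b(X_P)\to\mathcal D^b(Y_{P'})\text{ satisfies }\Psi(-\otimes\tau)\simeq\iota^*\Psi(-).$$
For the converse we deform the equivalence, apply a generic Torelli theorem, and specialize back. This scheme is borrowed from Ouchi [Ou] and Lin–Zhang [LZ]. The generic statement that it requires is proved in Section 6, by means of the branch curve of $Y$.

Hosono and Takagi also asked for the meaning of the factor 10 in the prediction $n^X_{14}(20)=50\times10$. We find two components of the relevant Hilbert scheme of $X$, which contribute $50$ and $450$ (Theorem 7.1.1). We do not prove that there are no other components, nor do we prove the converse without the involutions.

Section 2 collects the results that we quote. Section 3 constructs two families of curves on $Y$, and Section 4 shows that there are no others. Section 5 constructs $\Psi$, and Section 6 proves the converse. Section 7 treats curves on $X$.

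**Notation:** The ground field is $\mathbb C$. $V$ is a 5-dimensional vector space with a fixed volume form. A *curve* is a projective scheme of pure dimension one without embedded points, possibly non-reduced. $T_{\mathcal B}$ is the twist along a spherical object $\mathcal B$ [ST].

## 2. Preliminaries

### 2.1. Basic general results

**Lemma 2.1.1.** *Let $C\subset\mathbb P^4$ be a non-planar curve of degree $d=3,4,5$. Then $\chi(\mathcal O_C)\ge1,0,-2$ respectively. If $d=5$ and $\chi(\mathcal O_C)=-2$, then $C$ contains a plane quartic.*

*Proof.* In characteristic zero, a curve of degree $\ge3$ in $\mathbb P^3$ whose general plane section is collinear is planar [Ha, Thm. 2.1]. The same follows in $\mathbb P^4$: by projection, such a curve lies in a hyperplane through any general point, hence in two distinct hyperplanes.

So a general hyperplane section of $C$ imposes at least $\min(k+2,d)$ conditions on forms of degree $k\ge1$. Hence
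$$h^1(\mathcal O_C(k-1))-h^1(\mathcal O_C(k))\le\max(d-k-2,0),$$
and summing over $k$ gives the bounds.

In the last case $h^1(\mathcal O_C(1))=1$. A nonzero section of $\omega_C(-1)$ gives a subcurve $C'$ with $\mathcal O_{C'}\hookrightarrow\omega_{C'}(-1)$. Thus $2\chi(\mathcal O_{C'})\le-\deg C'$, and the bounds force $C'$ to be a plane quartic. ∎

**Lemma 2.1.2.** *Let $f$ be an injective morphism from a smooth connected projective variety $F$ to the Hilbert scheme of a smooth projective threefold. Suppose that the subschemes have dimension $\le1$, and that their ideals satisfy $\dim\operatorname{Ext}^1(I,I)\le\dim F$. Then $f$ is an isomorphism onto a connected component.*

*Proof.* Since $\operatorname{Hom}(I,I)=\operatorname{Hom}(I,\mathcal O)=\mathbb C$, the tangent space $\operatorname{Hom}(I,\mathcal O/I)$ injects into $\operatorname{Ext}^1(I,I)$. So the Hilbert scheme is smooth of dimension $\dim F$ along $f(F)$. Thus $f$ is a bijection onto a smooth connected component. ∎

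**Theorem 2.1.3.** *Let $\mathcal P$ be the kernel of an equivalence between Calabi–Yau threefolds $Z$ and $Z'$.*

1. *$H^3(Z,\mathbb Z)$ and $H^3(Z',\mathbb Z)$, modulo torsion, are isomorphic polarized Hodge structures.*
2. *There are smooth projective deformations of $Z$ and $Z'$ over a common smooth connected pointed base, both versal, over which $\mathcal P$ extends to a family of kernels of equivalences.*
3. *If $\tau,\tau'$ are line bundles of order two and $\mathcal P\otimes(\tau\boxtimes\tau')\simeq\mathcal P$, then the associated étale double covers are derived equivalent.*

*Proof.* See [OR, Prop. 2.1] for (1), and [Mo, Thm. 1.1 and its proof] for (2). In (3), the derived categories of the covers are the equivariant categories for $\otimes\tau$ and $\otimes\tau'$. The kernel is simple and $H^2(\mathbb Z/2,\mathbb C^*)=0$, so it can be linearized, and it then lifts to an equivalence; see [BM, KS]. ∎

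### 2.2. The threefolds $X$ and $Y$

Let $P\subset\mathbb P(\mathsf S^2V^*)$ be a 4-plane, and $A$ the symmetric matrix of linear forms on $P$. We always assume that $P$ is *regular*: it has no base point, and no line in the vertex of a member of $P$ lies on a net of $P$. The following facts are in [HT1] and [HT3, §§2.4, 9.2].

The complete intersection $\widetilde X=\{A(u,v)=0\}\subset\mathbb P(V)^2$ is a Calabi–Yau threefold with $b_3=106$. The exchange $\sigma$ of the factors acts freely, and $X=\widetilde X/\sigma$. A point $x\in X$ determines $U_x=\langle u,v\rangle\subset V$ and the plane
$$\Pi_x=\{A(u,u)=A(v,v)=0\}\subset P$$
of quadrics vanishing on $U_x$. This identifies $X$ with the set of lines lying on a net of $P$. We have $\operatorname{Pic}X=\mathbb ZD\oplus\langle\tau\rangle$, with $D^3=35$ and $c_2D=50$.

The quintic $H=\{\det A=0\}$ has no point of rank $\le2$. Its rank 3 locus $\Sigma$ is a smooth curve of degree 20 and genus 26. It is arithmetically Cohen–Macaulay [Ku], hence connected. The threefold $Y$ is the double cover of $H$ branched along $\Sigma$, and we write $\pi:Y\to P$ for the resulting map. It is simply connected, and $\operatorname{Pic}Y$ is generated by $M=\mathcal O_Y(1)$, with $M^3=10$. In particular, **$H$ contains no plane**. Both $X$ and $Y$ have $b_3=54$ and Euler number $-50$.

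**Theorem 2.2.1** ([HT3, §§3.1, 7.2, 8, 9.1]). *There is a subscheme $\mathcal C\subset Y\times X$, flat over both factors, whose ideal sheaf is the kernel of an equivalence. Its fibers have Hilbert polynomial $5t-2$ on $Y$ and $20t-13$ on $X$.*

Let $\mathcal Q$ be the restriction to $Y$ of the rank 3 bundle $\widetilde{\mathcal Q}$ of [HT3]. A point of $Y\setminus\Sigma$ is a rank 4 quadric, with vertex $V_1$, together with a ruling. The fiber of $\mathcal Q$ there is the quotient of $\wedge^2(V/V_1)$ by the span of the planes of the ruling.

**Lemma 2.2.2.** *If $I_x\subset\mathcal O_Y$ is the ideal of a fiber of $\mathcal C\to X$, then $R\operatorname{Hom}(\mathcal Q^*,I_x)=\mathbb C$.*

*Proof.* $Y$ lies in a resolution of the generic double symmetroid. This resolution carries an exceptional collection $(\mathcal E_3,\mathcal E_2,\mathcal E_{1a},\mathcal E_{1b})$ with $\mathcal E_{1b}=\widetilde{\mathcal Q}^*(1)$, such that $\operatorname{Ext}^\bullet(\mathcal E_i,\mathcal E_j(-t))=0$ for $1\le t\le9$ [HT2, Thm. 8.1.1].

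By [HT3, §§6, 7], $I_x$ is the quotient of a sheaf $\mathcal J$ by a regular sequence of nine linear forms, and there is a resolution
$$0\to\mathcal E_3\to\mathcal E_2^{\oplus2}\to\mathcal E_{1a}^{\oplus2}\oplus\mathcal E_{1b}\to\mathcal J(1)\to0 .$$
(In the notation of that paper, $\mathcal J$ is the ideal of $\Delta_x$ in $\mathscr V_x$.) The Koszul complex gives $R\operatorname{Hom}(\mathcal Q^*,I_x)=R\operatorname{Hom}(\mathcal E_{1b},\mathcal J(1))=\mathbb C$. ∎

### 2.3. Equations for $Y$

**Lemma 2.3.1.** *$Y$ is defined in the total space of $V\otimes\mathcal O_P(2)$, with fiber coordinate $\xi$, by*
$$A\xi=0,\qquad \xi\otimes\xi=\operatorname{adj}A, \tag{2.1}$$
*and $\iota(\xi)=-\xi$. Moreover $\pi_*\mathcal O_Y=\mathcal O_H\oplus\mathcal R$, where*
$$0\to V\otimes\mathcal O_P(-3)\xrightarrow{A}V^*\otimes\mathcal O_P(-2)\xrightarrow{\xi}\mathcal R\to0. \tag{2.2}$$

*Proof.* Over $H\setminus\Sigma$, the equations define an étale double cover. Near $\Sigma$, the matrix $A$ is congruent to $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)\oplus1_3$, where $a,b,c$ are part of a coordinate system by regularity. There (2.1) says that $\xi=(\xi_1,\xi_2,0,0,0)$ and $(a,b,c)=(\xi_2^2,-\xi_1\xi_2,\xi_1^2)$.

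So we obtain a smooth connected double cover satisfying (2.2). It equals $Y$, because $\pi_1(H\setminus\Sigma)=\mathbb Z/2$. ∎

## 3. Two families of curves on $Y$ parameterized by $X$

### 3.1. Constructing the families

Fix $x\in X$, and a basis of $V$ of volume one whose first two vectors span $U=U_x$. On $\Pi=\Pi_x$ we have
$$A=\begin{pmatrix}0&A_1\\{}^tA_1&A_2\end{pmatrix},$$
with $A_1$ of size $2\times3$. The cross product of the rows of $A_1$ is a vector of quadrics $q_x\in(V/U)\otimes H^0(\mathcal O_\Pi(2))$, independent of the basis. Denoting reduction modulo $U$ by a bar, we have
$$\overline{\operatorname{adj}A}=q_x\otimes q_x,\qquad \det A=A_2(q_x,q_x). \tag{3.1}$$
By equivariance it suffices to check these identities for $A_1=(1_2\ \,0)$, where they are clear.

Let $W=\pi^{-1}(\Pi)$, and define $C_x^\pm\subset W$ by the equations $\bar\xi=\pm q_x$. Then $\iota(C_x^+)=C_x^-$. These equations will turn out to describe the curves of [HT3] and their "shadows", including all degenerate members.

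**Proposition 3.1.1.** *The $C^\pm_x$ are curves with Hilbert polynomial $5t-2$, and form two flat families over $X$. The curve $C_x^\pm$ determines both $x$ and the sign.*

*Proof.* The $\mathcal O_\Pi$-module $\pi_*\mathcal O_{C^\pm_x}$ is generated by $1,\xi_1,\xi_2$. The last three rows of $A\xi=0$ give a complex
$$0\to\mathcal O_\Pi(-3)^{\oplus3}\to\mathcal O_\Pi\oplus\mathcal O_\Pi(-2)^{\oplus2}\to\pi_*\mathcal O_{C_x^\pm}\to0. \tag{3.2}$$
By (3.1), the first map has determinant $\pm\det A\ne0$. Its cokernel is therefore pure, with Hilbert polynomial $5t-2$. So (3.2) is exact once we know that $\deg C^+_x+\deg C^-_x\ge10$.

On $W$ we have $A_1\bar\xi=0$, hence $q_x\times\bar\xi=0$. Together with (2.1) and (3.1), this gives $(\bar\xi-q_x)\otimes(\bar\xi+q_x)=0$. So the product of the ideals of $C_x^+$ and $C_x^-$ in $W$ is zero. At a generic point of $W$, the map $W\to H\cap\Pi$ is étale, so every ideal is a power of the maximal ideal. Hence the two degrees add up to at least $\deg W=10$.

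Flatness follows from the constancy of the Hilbert polynomial. By (3.2), the curve determines $\Pi$. It also determines $U^\perp$, as the space of $\varphi\in V^*$ for which $\varphi(\xi)$ is the restriction of a quadric on $\Pi$. These quadrics are the components of $\pm q_x\neq0$, so the sign is determined too. ∎

## 4. Curves of degree five on $Y$

### 4.1. Classification

**Lemma 4.1.1.** *Let $\mathcal F$ be a quotient of $\mathcal R(2)$ of dimension $\le1$ and degree $b\le2$. Then $H^1(\mathcal F)=0$ and $\chi(\mathcal F)\ge b$.*

*Proof.* We may assume that $b>0$ and that $\mathcal F$ is pure. Since $\mathcal R$ is invertible on $H\setminus\Sigma$, a general element of $V^*$ gives an injection $\mathcal O_B\to\mathcal F$ with finite cokernel, where $B$ is a curve of degree $b$. For such curves $H^1(\mathcal O_B)=0$ and $\chi(\mathcal O_B)\ge1$.

It remains to exclude $b=2$ with $\chi(\mathcal F)=1$. In that case $\mathcal F=\mathcal O_B$ and $B$ is a plane conic. The map $V^*\to H^0(\mathcal O_B)=\mathbb C$ is a vector $u\ne0$ with $Au=0$ on $B$. Then $Au=0$ on the plane of $B$, so this plane lies in $H$, a contradiction. ∎

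For a curve $Z\subset Y$ of degree $\le5$, let $\bar Z\subset P$ be its scheme-theoretic image. Put $\mathcal G=\pi_*\mathcal O_Z/\mathcal O_{\bar Z}$, which is a quotient of $\mathcal R$, and put $b=\deg Z-\deg\bar Z$. The cover $Y\to H$ is étale at the generic points of $Z$, so $b\le\frac12\deg Z$. Lemma 4.1.1, applied to $\mathcal G(2)$, gives
$$\chi(\mathcal O_Z)\ge\chi(\mathcal O_{\bar Z})-b. \tag{4.1}$$

**Proposition 4.1.2.** *Every curve $Z\subset Y$ of degree 5 with $\chi(\mathcal O_Z)\le-2$ is one of the $C_x^\pm$.*

*Proof.* **Step 1 ($\bar Z$ lies in a plane $\Pi$).**

Suppose not. By (4.1) and Lemma 2.1.1, $\mathcal G=0$ and $\bar Z\simeq Z$ contains a plane quartic. On this quartic, $\xi$ is the restriction of a nonzero vector of quadrics $\xi'$. The cubics $A\xi'$ vanish on the quartic, hence on its plane. So this plane lies in $H$, a contradiction.

**Step 2 (the subspace $U$).**

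We claim that $V^*\to H^0(\mathcal G(2))$ has rank $\le2$. If $b=1$ or $2$, then
$$h^0(\mathcal G(2))=\chi(\mathcal O_Z)-\chi(\mathcal O_{\bar Z})+2b\le2.$$

If $b=0$, then $\mathcal G$ has length $\le3$, and we may assume $\mathcal G\ne0$. Since $\omega_{\bar Z}=\mathcal O_{\bar Z}(2)$, the space $H^1(\mathcal O_Z(2))$ is dual to $\operatorname{Hom}(\pi_*\mathcal O_Z,\mathcal O_{\bar Z})$. This vanishes, because a nonzero element would split off $\mathcal G$ from the pure sheaf $\pi_*\mathcal O_Z$. Hence $H^0(\mathcal G(2))\to H^1(\mathcal O_{\bar Z}(2))=\mathbb C$ is surjective. Its kernel contains the image of $V^*$, which proves the claim.

Thus there are a 2-dimensional $U\subset V$ and $q\in(V/U)\otimes H^0(\mathcal O_\Pi(2))$ with $\bar\xi=q$ on $Z$. Consider the $3\times3$ matrix of quartics on $\Pi$
$$\Xi=\overline{\operatorname{adj}A}-q\otimes q .$$

Suppose that $\Xi=0$. Then $A^{-1}|_{U^\perp}$ has corank $\ge2$ at a general point of $\Pi$. This corank equals that of $A|_U$, so $A|_U=0$ on $\Pi$. Hence $U=U_x$ and $\Pi=\Pi_x$ for some $x$, and $q=\pm q_x$ by (3.1). So $Z\subset C_x^\pm$, and equality holds because the degrees agree. It remains to prove that $\Xi=0$.

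**Step 3 (comparison of cycles).**

Write $\pi_*[Z]-[H\cap\Pi]=\Gamma_+-\Gamma_-$, where $\Gamma_\pm$ are effective, have no common component, and have the same degree $\varepsilon$. Let $f$ be the equation of $\Gamma_-$.

Let $\Gamma$ be a component of $H\cap\Pi$, of multiplicity $m$. Let $R$ be the strict henselization of $\mathcal O_{\Pi,\Gamma}$, with uniformizer $z$. There is an orthogonal splitting $V\otimes R=R\zeta\oplus V'$ with $A|_{V'}$ unimodular and $A(\zeta,\zeta)=\det A$. Putting $N=(A|_{V'})^{-1}$, we get
$$\operatorname{adj}A=\zeta\otimes\zeta+(\det A)N .$$
Over $R$, the curve $W=\pi^{-1}(\Pi)$ consists of two copies of $\operatorname{Spec}R/z^m$, on which $\xi=\pm\zeta$. Let $i,j\le m$ be the lengths of $Z$ on these copies. Then $\bar\zeta\equiv q \bmod z^i$ and $\bar\zeta\equiv-q\bmod z^j$. Therefore
$$\Xi\equiv(\det A)\bar N\mod z^{i+j},\qquad \bar\zeta\equiv0\mod z^{\min(i,j)}. \tag{4.2}$$

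The first congruence shows that $\Xi=(\det A/f)\,S$, where the entries of $S$ have degree $\varepsilon-1$. So we are done if $\varepsilon=0$.

Assume $\varepsilon>0$. The multiplicity $i+j-m$ of a component of $\Gamma_+$ is at most $\min(i,j)$, which is its multiplicity in $\mathcal G$. Hence $\varepsilon\le b\le2$.

**Step 4 ($\varepsilon=2$, and $A|_U$ vanishes on the support of $\Gamma_+$).**

Let $\Gamma$ be a component of $\Gamma_+$. It is a line or a smooth conic. By (4.2), the kernel of $A|_\Gamma$ is a line subbundle $\mathcal K\subset U\otimes\mathcal O_\Gamma$. Let $A'$ be the induced form on $(V\otimes\mathcal O_\Gamma)/\mathcal K$. Since $i+j>m$, (4.2) also gives
$$A'^{-1}|_{U^\perp}=S/f\quad\text{on }\Gamma .$$

As $\operatorname{rank}A\ge3$, the form $A'$ has corank $\le1$ at every point. So, locally on $\Gamma$, the matrix $S/f$ is the sum of a regular matrix and a matrix of rank $\le1$. Its minors are affine-linear in the latter, so their poles are bounded by $f$. Thus $f$ times a minor of size $\varepsilon+1$ is a section of $\mathcal O_\Gamma(-1)$, and vanishes. Hence $A'^{-1}|_{U^\perp}$ has rank $\le\varepsilon$.

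On the other hand, this is the restriction to a hyperplane of a nondegenerate form in four variables. Its rank is at least 2, with equality only if $U/\mathcal K$ is isotropic. So $\varepsilon=2$, and $A|_U=0$ on $\Gamma$.

**Step 5 ($\Gamma_+=2\Gamma$ for a line $\Gamma$ with $m\ge3$).**

If $\Gamma_+$ is reduced, then $A|_U=0$ on $\Pi$, so $U=U_x$ for some $x$. Since $\mathcal K\subset U$, the vector $q_x$ vanishes on $\Gamma_+$. By (3.1), $m\ge2$ on each component of $\Gamma_+$. Then $\pi_*[Z]\ge3\Gamma_+$, which has degree 6, a contradiction.

So $\Gamma_+=2\Gamma$ for a line $\Gamma=\{z=0\}$, and $A|_U=z\alpha$ with $\alpha$ constant. Modulo $z^2$ we have $\zeta\in U\otimes R$ and $A\zeta=0$. If $\alpha=0$, then $U=U_x$ and $z^2$ divides $q_x$, so $m\geq4$.

Otherwise $\alpha$ has rank one. Choose a basis $u_1,u_2$ of $U$ with $u_2\in\ker\alpha$. Up to a unit, $\zeta\equiv u_2+czu_1\bmod z^2$ with $c\in R$. Hence $Au_2=z\psi$ for a constant $\psi\in U^\perp$, and $\psi\ne0$ because $\Pi\not\subset H$. Moreover $\psi+cAu_1\equiv0\bmod z$, so $c$ is a unit.

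Let $V_3\ni u_1$ be a complement of $u_2$ in $\ker\psi$. Then $\det A$ is a constant multiple of $z^2\det(A|_{V_3})$, and $A(u_1,V_3)=0$ on $\Gamma$. Thus $m\ge3$.

**Step 6 (liaison).**

The complete intersection $W$ has $\omega_W=\mathcal O_W(2)$ and $\chi(\mathcal O_W)=-10$. The curve $Z'$ linked to $Z$ in $W$ has ideal $\omega_Z(-2)$. So it has degree 5, and $\chi(\mathcal O_{Z'})=\chi(\mathcal O_Z)$.

Passing from $Z$ to $Z'$ exchanges $\Gamma_+$ and $\Gamma_-$. By Step 5, the quintic $H\cap\Pi$ then contains two distinct lines of multiplicity $\ge3$. This is impossible, so $\varepsilon=0$. ∎

### 4.2. The Hilbert scheme

**Theorem 4.2.1.** *For every regular $P$, the families $C_x^\pm$ define an isomorphism $X\sqcup X\simeq\operatorname{Hilb}^{5t-2}(Y)$, and $\operatorname{Hilb}^{5t+c}(Y)$ is empty for $c<-2$. The universal ideal sheaves of the two components define equivalences $\Phi^\pm:\mathcal D^b(X)\to\mathcal D^b(Y)$.*

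*Proof.* Removing isolated and embedded points lowers $\chi$. So Propositions 3.1.1 and 4.1.2 give the emptiness, and show that $X\sqcup X\to\operatorname{Hilb}^{5t-2}(Y)$ is bijective. Thus the Hilbert scheme has two connected components, exchanged by $\iota$.

By Theorem 2.2.1, the fibers of $\mathcal C\to X$ are distinct, and $\operatorname{Ext}^1(I_x,I_x)=\mathbb C^3$. By Lemma 2.1.2, one component is smooth and has $\mathcal C$ as its universal family. Applying $\iota$, both components are smooth and both universal ideals give equivalences. A bijective morphism of smooth complex varieties is an isomorphism. ∎

From now on we choose the sign of $\xi$ so that $\mathcal C$ is the family $C^+$, up to an automorphism of $X$.

We define the BPS numbers through the stable pair invariants $P_{n,d}$ of $Y$, as in [PT, §3]:
$$\log\Big(1+\sum_{n,\,d>0} P_{n,d}\,q^nv^d\Big)=\sum_{g,d,r}n^Y_g(d)\frac{(-1)^{g-1}}r\big((-q)^{r/2}-(-q)^{-r/2}\big)^{2g-2}v^{rd}.$$

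**Corollary 4.2.2.** *$n_3^Y(5)=100$, and $n^Y_g(5)=0$ for $g\ge4$.*

*Proof.* By Proposition 4.1.2, there are no stable pairs of degree 5 with $n<-2$, and those with $n=-2$ form the Hilbert scheme. So $P_{-2,5}=-2e(X)=100$.

By (4.1), curves of degree $1,2,3,4$ have $\chi\ge1,0,0,-2$ respectively. Hence products of terms of lower degree do not contribute to $q^nv^5$ for $n\le-2$. Also $n_g^Y(1)=0$ for $g>0$, so the terms with $r=5$ do not contribute either. Comparing the lowest terms in $q$ proves the claim. ∎

## 5. Derived equivalence and the involutions

### 5.1. Linking the two ideal sheaves

Let $\mathcal T$ be the reflexive hull of $(V\otimes\mathcal O_Y)/\mathcal O_Y(-2)\xi$. In the local model of Lemma 2.3.1, the map $V\otimes\mathcal O\to\mathcal T$ is $y\mapsto(\xi_2y_1-\xi_1y_2,y_3,y_4,y_5)$. So $\mathcal T$ is locally free of rank 4, and $A$ induces a nondegenerate form $\langle\ ,\ \rangle:\mathsf S^2\mathcal T\to\mathcal O_Y(1)$.

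The vector $\xi$ identifies $\det\mathcal T$ with $\mathcal O_Y(2)$. This defines a Hodge star on $\wedge^2\mathcal T$, by $\alpha\wedge*\beta=\langle\alpha,\beta\rangle$, and (2.1) gives $*^2=1$. The eigenbundles $\Lambda^\pm$ have rank 3, and are exchanged by $\iota$. Put $\mathcal B^\pm=\Lambda^\pm(-2)\simeq(\Lambda^\pm)^*$.

Let $(u,v)\in\widetilde X$ lie over $x$. Then $u,v$ are orthogonal sections of $\mathcal T$, and by regularity they have no common zero. Let $s^\pm$ be the components of $u\wedge v$ in $\Lambda^\pm$, and let $I_x^\pm$ be the ideal of $C_x^\pm$.

On $\pi^{-1}(\Pi_x)$, the map $\wedge^2\mathcal T\to\wedge^2V^*\otimes\mathcal O(2)$ sends $u\wedge v$ and $*(u\wedge v)$ into $\wedge^2U_x^\perp\simeq V/U_x$. The images are $q_x$ and $-\bar\xi$, for a suitable choice of the sign of $*$. This map is injective on fibers outside $\Sigma$, and $C_x^\pm$ has no associated point in $\Sigma$. Therefore
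$$I_x^\pm=\big(\langle u,u\rangle,\ \langle v,v\rangle,\ s^\pm\big). \tag{5.1}$$

Let $\mathcal N_x$ be the cokernel of
$$\delta:\mathcal T(-2)^{\oplus2}\to\mathcal O_Y(-1)^{\oplus2}\oplus\mathcal B^+\oplus\mathcal B^-,$$
$$\delta(t,t')=\big(\langle t,v\rangle,\ -\langle t',u\rangle,\ t\wedge u+*(t'\wedge v)\big).$$

**Proposition 5.1.1.** *The natural maps $\mathcal B^\mp\to\mathcal N_x$ fit into exact sequences*
$$0\to\mathcal B^\mp\to\mathcal N_x\to I_x^\pm\to0. \tag{5.2}$$

*Proof.* Étale locally, identify $\mathcal T$ with the $2\times2$ matrices, with the determinant as quadratic form. First let $u,v$ be generic matrices. The six maximal minors of $(u\,|\,v)$ span the same space as $\langle u,u\rangle$, $\langle u,v\rangle$, $\langle v,v\rangle$ and the components of one of $s^\pm$. Transposing $u$ and $v$ gives the other sign.

By Eagon–Northcott, these minors define a Cohen–Macaulay variety $\Delta$ of codimension 3, and their relations are generated by eight linear ones. The following eight relations are linearly independent, so they generate:
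$$2\langle t\wedge u,s^\pm\rangle=\langle t,u\rangle\langle u,v\rangle-\langle t,v\rangle\langle u,u\rangle,$$
$$2\langle t'\wedge v,s^\pm\rangle=\langle t',u\rangle\langle v,v\rangle-\langle t',v\rangle\langle u,v\rangle.$$
Setting $\langle u,v\rangle=0$ gives a presentation of the ideal of $\Delta$ in the quadric $\{\langle u,v\rangle=0\}$.

Our sections map $Y$, locally, to the smooth locus of this quadric. There $\Delta$ has codimension 2, and so does its preimage $C_x^\pm$. Hence the Hilbert–Burch resolution stays exact under pull-back, and the presentation pulls back to a presentation of $I^\pm_x$. This says that
$$(a,b,\beta)\mapsto a\langle u,u\rangle\pm b\langle v,v\rangle+2\langle\beta,s^\pm\rangle$$
induces an isomorphism $\operatorname{coker}(\mathcal B^\mp\to\mathcal N_x)\simeq I_x^\pm$.

For injectivity it suffices to show that $\operatorname{rank}\mathcal N_x\ge4$. At the generic point, $\ker\delta$ contains $(u,0)$ and $(0,v)$. Moreover, for each $t'\perp u,v$ there is $t\perp u,v$ with $*(t'\wedge v)=-t\wedge u$. So $\ker\delta$ has rank $\ge4$, as required. ∎

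### 5.2. The equivariant equivalence

**Theorem 5.2.1.** *There is a line bundle $L$ on $X$ with $\Phi^+(L)=\mathcal B^+$. The equivalence $\Psi=T_{\mathcal B^+}\circ\Phi^+$ satisfies $\Psi(-\otimes\tau)\simeq\iota^*\Psi(-)$. Moreover, $\Phi^+(L\otimes\tau)=\mathcal B^-[-2]$.*

*Proof.* The planes of a ruling span an eigenspace of $*$. So $\mathcal Q^*$ is isomorphic to $\mathcal B^+$ or $\mathcal B^-$ outside $\Sigma$, and hence on all of $Y$.

If it were $\mathcal B^-$, then Lemma 2.2.2, Serre duality and $\iota$ would split both sequences (5.2). Then $\mathcal Ext^1(\mathcal N_x,\mathcal O_Y)$ would be isomorphic to both $\omega_{C_x^+}$ and $\omega_{C_x^-}$. These have different annihilators. So $\mathcal Q^*\simeq\mathcal B^+$, and $R\operatorname{Hom}(\mathcal B^+,I_x^+)=\mathbb C$ for all $x$.

It follows that $L=(\Phi^+)^{-1}\mathcal B^+$ is a line bundle, so $\mathcal B^+$ is spherical. By (5.2),
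$$\Psi(\mathcal O_x)=\operatorname{Cone}(\mathcal B^+\to I_x^+)\simeq\operatorname{Cone}(\mathcal B^+\oplus\mathcal B^-\to\mathcal N_x)\simeq\operatorname{Cone}(\mathcal B^-\to I_x^-)\simeq\iota^*\Psi(\mathcal O_x).$$
Here the maps $\mathcal B^\pm\to I_x^\pm$ are nonzero, because $2\langle s^\pm,s^\pm\rangle=\langle u,u\rangle\langle v,v\rangle\neq0$.

Thus $\Psi^{-1}\iota^*\Psi$ fixes every $\mathcal O_x$. It is therefore the tensor product with a line bundle [Hu, Cor. 5.23]. This line bundle has order exactly two, so it is $\tau$.

Finally, $\Psi(L)=\mathcal B^+[-2]$ gives $\Psi(L\otimes\tau)=\mathcal B^-[-2]$. Since $R\operatorname{Hom}(\mathcal B^+,\mathcal B^-)=R\Gamma(\tau)=0$, the twist fixes $\mathcal B^-$. ∎

**Corollary 5.2.2.** *$C_x^+$ and $C_x^-$ have different classes in $H_2(Y,\mathbb Z)$.*

*Proof.* Equivalences induce isomorphisms of topological K-theory; see [A]. By (5.2), $[\mathcal O_{C_x^-}]-[\mathcal O_{C_x^+}]=\Psi([L]-[L\otimes\tau])$. This class is nonzero, since $c_1(\tau)\ne0$ in $H^2(X,\mathbb Z)$. If the curves were homologous, it would be a multiple of the class of a point, and hence zero because $\chi=0$. ∎

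## 6. The converse

### 6.1. The branch curve determines $P$

**Lemma 6.1.1.** *For general $P$, every nontrivial $\eta\in\operatorname{Pic}(\Sigma)[5]$ satisfies $H^0(\Sigma,M\otimes\eta)=0$.*

*Proof.* The variety of rank 3 quadrics is fibered over $\mathrm G(2,V)$, and the fiber is the space of smooth conics. So its fundamental group is a quotient of $\mathbb Z/3$. A general $\mathbb P^5$ misses the quadrics of rank $\le2$, and so cuts this variety in a smooth projective surface. The surface has the same fundamental group, by the quasi-projective Lefschetz theorem [GM, II.1.2].

The curve $\Sigma$ is a hyperplane section of this surface. Hence the vanishing cycles span $H_1(\Sigma,\mathbb F_5)$, and they are conjugate up to sign. So their transvections generate an irreducible subgroup of $\mathrm{Sp}(52,\mathbb F_5)$. Such a subgroup is the whole symplectic group [Mc]. Therefore the pairs $(P,\eta)$ with $\eta$ nontrivial form an irreducible variety.

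If the lemma fails, then $M\otimes\eta$ is effective for every $\eta$. Since $\deg M=20\leq25$, some translate $\Theta$ of the theta divisor of $J=J(\Sigma)$ contains $J[5]$. Then all translates of $[5]^*\Theta$ by $J[25]$ pass through the origin. But these translates span the base point free system $|[5]^*\Theta|$, because the theta group acts irreducibly. This is a contradiction. ∎

**Proposition 6.1.2.** *If $P$ is general and $\Sigma_P\simeq\Sigma_{P'}$, then $P'\in\mathrm{GL}(V)\cdot P$.*

*Proof.* Let $\mathcal K$ be the rank 2 kernel bundle of $A$ on $\Sigma$, and put $k=\det\mathcal K^*$. The nondegenerate form on $V/\mathcal K$ gives $2k=3M$. The normal bundle $\mathsf S^2\mathcal K^*(1)$ gives $K_\Sigma=3k-2M$. So $2K_\Sigma=5M$.

Thus the two hyperplane classes differ by a 5-torsion class, which is trivial by Lemma 6.1.1. Both curves are linearly normal, so we may identify $P$ and $P'$, as projective spaces, in such a way that $\Sigma_P=\Sigma_{P'}$.

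We claim that $H$ is the only quintic singular along $\Sigma$. The blow-up of $H$ along $\Sigma$ is
$$\widetilde H=\{Au=0\}\subset\mathbb P(V)\times P.$$
Let $h$ be the hyperplane class of $\mathbb P(V)$, so that $h^3=5$ and $h^2M=10$ on $\widetilde H$. The entries of $\operatorname{adj}A$ generate the ideal of $\Sigma$, and $\operatorname{adj}A$ is proportional to $u\otimes u$. So the exceptional divisor is $E\sim4M-2h$. A second quintic would make $5M-2E=4h-3M$ effective, whereas $(4h-3M)h^2=-10$.

So $H=H'$. The double cover is unique, so $\mathcal R\simeq\mathcal R'$. By (2.2), after a congruence we have $A'=Ag$ for some $g\in\mathrm{GL}(V)$. Symmetry gives $Ag={}^tgA$. Choose a square root $r$ of $g$ which is a polynomial in $g$. Then $A'={}^trAr$. ∎

### 6.2. Proof of the converse

**Lemma 6.2.1.** *For very general $P$, the largest sub-Hodge structure of $H^3(\widetilde X,\mathbb Z)$ of type $(2,1)+(1,2)$ is $H^1(\Sigma,\mathbb Z)(-1)$, with its form multiplied by $-2$.*

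*Proof.* For very general $P$, the smallest sub-Hodge structure of $H^3(X,\mathbb Q)$ containing $H^{3,0}$ is flat along the deformation space, and so contains $H^{2,1}$. (The systems $P$ give a complete family of deformations; see Step 1 below.) Thus $H^3(X,\mathbb Q)$ is simple. So the lattice in question is the anti-invariant part $H^-$ of $H^3(\widetilde X,\mathbb Z)$, which has rank 52.

The cohomology of $\widetilde X$ is torsion free, and $H^2$ and $H^4$ are free $\mathbb Z[\sigma]$-modules. The Cartan–Leray spectral sequence of the free action therefore gives $H^p(\mathbb Z/2,H^3)=0$ for large odd $p$. So $H^-=(1-\sigma)H^3$, and the form on $H^-$ is divisible by 2.

Projection to $\mathbb P(V)$ shows that $\widetilde X$ and $\widetilde H$ are small resolutions of the same nodal quintic [HT1, §3]. They thus have isomorphic polarized Hodge structures on $H^3$; cf. [Ko, §4]. The $\mathbb P^1$-bundle $E\to\Sigma$ induces a map $H^1(\Sigma,\mathbb Z)(-1)\to H^3(\widetilde H,\mathbb Z)$. It multiplies the form by $-2$, the degree of $E$ on a fiber. Its image is a sublattice of $H^-$ of rank 52, on which half of the form is unimodular. So the image is $H^-$. ∎

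**Theorem 6.2.2.** *For regular $P$ and $P'$, the following are equivalent:*

1. *$P'\in\mathrm{GL}(V)\cdot P$;*
2. *there is an equivalence $\Psi:\mathcal D^b(X_P)\to\mathcal D^b(Y_{P'})$ with $\Psi(-\otimes\tau)\simeq\iota^*\Psi(-)$.*

*Proof.* Theorem 5.2.1 shows that (1) implies (2). Assume (2), and compose with the inverse of the equivalence of Theorem 5.2.1 for $P'$. We obtain an equivalence between $X=X_P$ and $X'=X_{P'}$ whose kernel satisfies $\mathcal P\otimes(\tau\boxtimes\tau')\simeq\mathcal P$.

**Step 1 (deformation).**

The Koszul complex of $\widetilde X$ gives $H^1(T_{\mathbb P(V)^2}|_{\widetilde X})=0$. It also identifies the invariant sections of the normal bundle with the tangent space of the Grassmannian at $P$. So the systems near $P$ submerse onto the deformation space of $X$, and likewise for $P'$.

By Theorem 2.1.3 (2), $\mathcal P$ deforms to kernels $\mathcal P_s$ on $X_s\times X'_s$, where $s$ runs over a pointed base $(S,0)$. For very general $s$ near $0$, both threefolds come from very general systems $P_s$ and $P'_s$. Since
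$$\operatorname{Ext}^1(\mathcal P,\mathcal P)=H^1(\mathcal O_X)\oplus H^0(T_X)=0,$$
the isomorphism $\mathcal P\otimes(\tau\boxtimes\tau')\simeq\mathcal P$ extends to all $s$ near $0$.

**Step 2 (the very general fiber).**

By Theorem 2.1.3 (3) and (1), $\widetilde X_s$ and $\widetilde X'_s$ have isomorphic polarized Hodge structures. Lemma 6.2.1 and the Torelli theorem for curves give $\Sigma_{P_s}\simeq\Sigma_{P'_s}$. By Proposition 6.1.2, $X_s\simeq X_s'$.

**Step 3 (specialization).**

The scheme of isomorphisms preserving the polarization $2D$ is proper over $S$, since the fibers are not ruled [MM]. It dominates $S$ by Step 2. So $X\simeq X'$, and this lifts to an equivariant isomorphism $\widetilde X\simeq\widetilde X'$ of universal covers.

Let $h_1,h_2$ be the two hyperplane classes, which form a basis of $\operatorname{Pic}\widetilde X$. The lift preserves $h_1+h_2$. For $\ell=ah_1+bh_2$ we have
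$$\ell\,(h_1+h_2)^2=35(a+b),\qquad \ell^3=5(a+b)(a^2+5ab+b^2).$$
These equal $35$ and $5$ only for $\ell=h_1,h_2$. So, up to $\sigma$, the lift is induced by a single element of $\mathrm{GL}(V)$ acting on both factors. Since $P$ is the system of bilinear forms vanishing on $\widetilde X$, (1) follows. ∎

## 7. Further discussions

### 7.1. Curves on $X$ and the number 500

The next result gives the factor 10 of [HT3, §9.1] the form $1+e(\mathbb P^2\times\mathbb P^2)$.

**Theorem 7.1.1.** *For every regular $P$, the varieties $Y$ and $\mathbb P(\Lambda^+)\times_Y\mathbb P(\Lambda^-)$ are connected components of $\operatorname{Hilb}^{20t-13}(X)$. They contribute $50$ and $450$ to its Donaldson–Thomas invariant.*

*Proof.* Let $J_y\subset\mathcal O_X$ be the ideal of the fiber over $y$ of the family $C^+$. The transposed kernel also defines an equivalence [Hu, Rem. 7.7]. So $Y$ is a component, by Lemma 2.1.2.

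Put $L_1=L^{-1}$ and $L_2=L^{-1}\otimes\tau$. These are mutually orthogonal spherical objects. By Theorem 5.2.1,
$$R\operatorname{Hom}(L_1,J_y)=\mathcal B^+_y,\qquad R\operatorname{Hom}(J_y,L_2)=(\mathcal B_y^-)^*[-1].$$
If $L\equiv kD$, then $\chi(L\otimes J_y)=3$ reads $7k^3-19k+12=0$. So $k=1$.

Let $F$ be the variety of triples $(y,K_1,K_2)$, where $K_1\subset\mathcal B^+_y$ and $K_2\subset(\mathcal B_y^-)^*$ are 2-dimensional subspaces. Then $F\simeq\mathbb P(\Lambda^+)\times_Y\mathbb P(\Lambda^-)$. A triple defines an extension and a cokernel:
$$0\to L_2\otimes K_2^*\to\mathcal M\to J_y\to0,\qquad J'=\operatorname{coker}(L_1\otimes K_1\to\mathcal M).$$

We claim that every subsheaf of $\mathcal M\otimes L$ of rank $\le2$ has degree $\le0$. A subsheaf of positive degree would map onto some $J''\otimes L$ with $\dim(J_y/J'')\le1$, and its kernel would lie in a rank one summand of $\tau\otimes K_2^*$. Then a nonzero class in $K_2$ would vanish on $J''$. This is impossible, since $\operatorname{Ext}^1(J_y/J'',L_2)=0$.

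It follows that $\mathcal O\otimes K_1\to\mathcal M\otimes L$ is injective with saturated image. So $J'$ is torsion free of rank one, with trivial determinant and the same Chern character as $J_y$. The construction works in families, and defines a morphism $F\to\operatorname{Hilb}^{20t-13}(X)$; cf. [PT, Thm. 2.7].

Put $G_y=T_{L_1}J_y$, so that $R\operatorname{Hom}(L_i,G_y)=\mathbb C^3[-2]$ for $i=1,2$. There is a triangle
$$\mathcal L\to J'\to G_y,\qquad \mathcal L=L_1\otimes(\mathcal B_y^+/K_1)\ \oplus\ L_2\otimes K_2^* .$$
Its first arrow is the evaluation map on $\operatorname{Hom}(L_1,J')$ and $\operatorname{Hom}(L_2,J')$. So $J'$ determines the triangle, and hence $(y,K_1,K_2)$.

The triangle filters $R\operatorname{Hom}(J',J')$. The graded pieces have total dimension $0$, $6$ and $12$ in degrees $-1$, $0$ and $1$. Since $\operatorname{Hom}(J',J')=\mathbb C$, we get $\dim\operatorname{Ext}^1(J',J')\le7=\dim F$, and Lemma 2.1.2 applies.

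The contributions of these smooth components of odd dimension are $-e(Y)=50$ and $-e(F)=450$. ∎

### 7.2. What remains open

The strongest converse would say that $X$ and $Y$ are the only smooth projective varieties with derived category $\mathcal D^b(X)$. We have not proved this, even among Reye congruences and double symmetroids. Our argument recovers $\Sigma$ from the anti-invariant cohomology of $\widetilde X$, and for this it needs the involution.

The total in Theorem 7.1.1 agrees with the predicted value $n_{14}^X(20)=500$. To turn this into a proof, one needs an analogue on $X$ of Proposition 4.1.2, together with genus bounds in lower degrees.
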